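# Uniform Accuracy of Greedy Causal Forests: Balance and Averaging Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy causal trees can converge more slowly than any power of the sample size in the uniform norm. We determine which of the usual remedies repair this. Consider an honest subsampled forest of greedy trees with small leaves, in which each split leaves a fixed fraction of the node on each side. We prove that it converges uniformly at a polynomial rate for every Hölder treatment effect, and that it gives asymptotically exact confidence intervals at every point. Forced random splits, additivity and impurity decrease conditions are not needed, because sampling noise makes the greedy rule split every coordinate a positive fraction of the time. Both ingredients are necessary. If the balance fraction tends to zero, however slowly, then for every minimum leaf size the bias of the forest can decay more slowly than any power, and coverage can tend to zero. Without averaging, in sufficiently high fixed dimension, no fixed balance fraction, leaf size or pruning rule gives a polynomial uniform rate, and trees with growing leaves can be uniformly inconsistent.

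## 1 Introduction

Causal trees (Athey and Imbens, 2016) and causal forests (Wager and Athey, 2018) are used to estimate treatment effects at individual covariate values. Their theory has two parts that do not meet.

Wager and Athey (2018) justify confidence intervals for honest forests under two restrictions on the trees. Splits must be *balanced*, leaving a fraction $\alpha$ of the node in each child. They must also be *random*: at each node, every coordinate must be split with probability bounded below, whatever the data say. The greedy CART rule guarantees neither property.

Cattaneo, Klusowski and Yu (2025) study the unrestricted greedy rule. They show that a single causal tree has no polynomial uniform rate, even if it is honest and the treatment effect is constant. They leave open whether practical regularization repairs the tree, and whether inference with forests survives without balance.

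This paper answers both questions and removes the random-split restriction. For greedy splitting over Hölder classes, the answer is as follows.

| | Balance fraction $\alpha\to0$ | Balance fraction $\alpha>0$ fixed |
|---|---|---|
| **One tree** | No polynomial uniform rate (Theorem 3) | No polynomial uniform rate in large fixed dimension (Theorem 4) |
| **Forest** | No polynomial uniform rate, and coverage can tend to zero (Theorem 3) | Polynomial uniform rate and valid intervals (Theorems 1 and 2) |

The negative entries hold for every minimum leaf size.

The intuition for the positive entry is simple. A Hölder signal cannot dictate the splits at all scales, so along the path to a given point many splits are chosen by noise. Each coordinate has a chance to win each of these. The difficulty is that all splits reuse the same observations, so a coordinate that has lost once might keep losing. We overcome this with permutations of the data that leave the whole path unchanged while refreshing the criterion of a chosen coordinate.

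### 1.1 Contributions and Related Literature

We make three contributions. First, we show that the leaf containing any given point has polynomially small diameter, and deduce uniform rates and confidence intervals centered at the true effect. To our knowledge, no such result was available for purely greedy forests without structural assumptions on the signal. Second, we show that a minimum leaf size cannot replace balance. Third, we show that regularizing a single tree cannot replace averaging.

The closest positive results obtain shrinking leaves in one of three ways.

- *Assumed random splits:* Meinshausen (2006), Wager and Athey (2018), Athey, Tibshirani and Wager (2019), and Bladt and Lemvig (2026).
- *A modified algorithm that controls leaf shape:* Zhang, Ji and Bradic (2024), and Bettinger, Portier and Saumard (2025).
- *A restricted signal,* for which it suffices that the signal be nearly constant on leaves. Scornet, Biau and Vert (2015) and Klusowski and Tian (2024) assume additivity. Chi et al. (2022) and Xu, Cai and Tan (2026) assume sufficient impurity decrease, which excludes pure interactions. Under their conditions, the last authors obtain nearly minimax pointwise rates.

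The closest negative results are those of Cattaneo, Klusowski and Tian (2022) and Cattaneo, Klusowski and Yu (2025). They concern the variance of single trees with very small leaves, caused by the end-cut preference (Breiman et al., 1984). Chetverikov, Shaikh and Wilhelm (2026) prove inconsistency of bootstrap forests with one covariate and fixed node size, also through variance. Our lower bounds are driven by bias, so they persist when leaves grow. They use a pure interaction, a known obstacle to greedy splitting in growing dimension (Tan, Klusowski and Balasubramanian, 2024).

The passage from leaf diameter to asymptotic normality follows the projection argument of Wager and Athey (2018), which builds on Lin and Jeon (2006). Half-sampling standard errors come from Sexton and Laake (2009) and Athey, Tibshirani and Wager (2019).

### 1.2 Organization

Section 2 defines the estimators and Section 3 states the assumptions. Section 4 gives the results, Section 5 discusses them, and Section 6 concludes. All proofs are in the Supplemental Appendix.

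## 2 Setup

We observe a random sample $(y_i,d_i,\mathbf x_i)$, $i\le n$, with outcome $y_i$, treatment $d_i\in\{0,1\}$, and covariates $\mathbf x_i\in\mathcal X=[0,1]^p$. The dimension $p$ is fixed. Let $\mu_a(\mathbf x)=\mathbb E[y_i\mid \mathbf x_i=\mathbf x,d_i=a]$. The target is $\tau=\mu_1-\mu_0$, which is the conditional average treatment effect (CATE) under unconfoundedness.

### 2.1 Tree Construction

A tree is grown on a *construction sample* of size $s$. A split of a box $A$ has children $A_L=\{\mathbf x\in A:x_j\le\varsigma\}$ and $A_R=A\setminus A_L$, where $\varsigma$ is the $j$th covariate of a unit in $A$.

Let $N,N_L,N_R$ count the construction units in these boxes, and let $N_{La},N_{Ra}$ count those with $d_i=a$. Let $\bar d$ be the treated fraction in $A$, and $\bar y_a$ the mean outcome of arm $a$ in $A$. For a function $\varphi$ of $(y,d)$, put
$$
w=\frac1{N_L}+\frac1{N_R},\qquad w_a=\frac1{N_{La}}+\frac1{N_{Ra}},
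$$
$$
\Delta_\varphi=\sum_{\mathbf x_i\in A_L}\varphi_i-\frac{N_L}N\sum_{\mathbf x_i\in A}\varphi_i,\qquad T_a=\sum_{\mathbf x_i\in A_L,\,d_i=a}(y_i-\bar y_a).
$$
The *gain* $G$ of the split is one of
$$
\begin{aligned}
G_{\mathtt{IPW}}&=w\Big(\frac{\Delta_{dy}}{\xi}-\frac{\Delta_{(1-d)y}}{1-\xi}\Big)^2, & G_{\mathtt{DIM}}&=\frac{(w_1T_1-w_0T_0)^2}{w},\\
G_{\mathtt{SSE}}&=w_1T_1^2+w_0T_0^2, & G_{\mathtt{GRF}}&=w\Big(\frac{T_1}{\bar d}-\frac{T_0}{1-\bar d}\Big)^2,
\end{aligned}
$$
where $\xi\in(0,1)$ is fixed. The first three are the criteria of Cattaneo, Klusowski and Yu (2025). The fourth is the gradient criterion of Athey, Tibshirani and Wager (2019), without local centering. Every result below holds for each of the four.

**Definition 1 (Tree Construction).** Fix a balance fraction $\alpha\in[0,1/2)$ and a minimum leaf size $k\ge1$. A split is *admissible* if each child contains at least $\max\{\alpha N,k\}$ construction units, including units of both arms.

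Each node is *offered* a nonempty random set of coordinates. These sets are i.i.d. and independent of the data, and each coordinate is offered with probability at least $\pi>0$. The node takes the admissible split of largest gain among the offered coordinates, with ties going to the smallest $(j,\varsigma)$. If there is none, the node is a leaf.

The tree is *purely greedy* if all coordinates are always offered.

### 2.2 Sample Splitting and Forests

**Definition 2 (Estimators).** Take an independent *estimation sample* of size $s$. Let $A(\mathbf x)$ be the deepest node containing $\mathbf x$ in which this sample has both arms. The honest tree $\check\tau(\mathbf x)$ is the treated mean minus the control mean of the estimation sample in $A(\mathbf x)$. If that sample lacks an arm altogether, set $A(\mathbf x)=\mathcal X$ and $\check\tau(\mathbf x)=0$.

The forest $\hat\tau(\mathbf x)$ averages $\check\tau(\mathbf x)$ over all ordered pairs of disjoint subsamples of size $s$, and over the offered sets.

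Let $\hat\tau_{\mathcal H}$ be the forest computed from a subset $\mathcal H$ of $\lfloor n/2\rfloor$ observations. The variance estimator $\hat\sigma^2(\mathbf x)$ is the average of $(\hat\tau_{\mathcal H}(\mathbf x)-\hat\tau(\mathbf x))^2$ over all such $\mathcal H$.

## 3 Assumptions

**Assumption 1 (Data Generating Process).** For constants $\beta\in(0,1]$ and $\Lambda\ge4$:

1. $\mathbf x_i$ has a density $f\in[\Lambda^{-1},\Lambda]$, and $e(\mathbf x)=\mathbb P(d_i=1\mid\mathbf x_i=\mathbf x)\in[\Lambda^{-1},1-\Lambda^{-1}]$.
2. $f,e,\mu_0,\mu_1$ are $\beta$-Hölder with constant $\Lambda$.
3. $\mathbb E[\exp(|y_i|/\Lambda)\mid\mathbf x_i,d_i]\le2$.
4. For some $u\in\mathbb R$ there are probability measures $\nu_-$ on $(-\infty,u]$ and $\nu_+$ on $[u+\Lambda^{-1},\infty)$ such that $\mathbb P(y_i\in\cdot\mid\mathbf x_i=\mathbf x,d_i=1)\ge\Lambda^{-1}(\nu_-+\nu_+)$ for all $\mathbf x$.

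Let $\mathcal P$ be the class of these distributions. It allows dependent covariates, observed confounding, heteroskedasticity and arbitrary interactions. Condition 4 says that treated outcomes are noisy. With suitable $\Lambda$, it holds for additive errors with a positive continuous density on $\mathbb R$, and for binary outcomes with probabilities bounded away from zero and one.

Both lower bounds use a single distribution $\mathbb P_\star\in\mathcal P$, defined for $p\ge3$. The covariates are uniform, treatment is an independent fair coin, and control outcomes are zero. Treated outcomes are Bernoulli with mean
$$
\tau(\mathbf x)=\tfrac12-\tfrac14\cos\big(2\pi(x_1+x_2)\big).
$$
Under $\mathbb P_\star$, each covariate taken alone is independent of $(y_i,d_i)$. The minimum of $\tau$ is $\tau(\mathbf 0)=1/4$.

## 4 Main Results

The first theorem supplies what the random-split assumption was introduced to guarantee.

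**Theorem 1 (Leaf Diameter).** *Let $\alpha\in[\alpha_0,1/2-\alpha_0]$ with $\alpha_0>0$. There are $\kappa\in(0,1)$ and $C$, depending only on $(p,\beta,\Lambda,\alpha_0,\pi,\xi)$, such that for $1\le k\le s^\kappa$,*
$$
\sup_{\mathbb P\in\mathcal P}\ \sup_{\mathbf x\in\mathcal X}\ \mathbb P\big(\operatorname{diam}A(\mathbf x)>s^{-\kappa}\big)\le Cs^{-\kappa}.
$$

**Theorem 2 (Uniform Accuracy and Inference).** *Suppose the conditions of Theorem 1 hold.*

*(a) If $2s\log n\le n$, then for every $\mathbb P\in\mathcal P$, with probability at least $1-C/n$,*
$$
\sup_{\mathbf x\in\mathcal X}|\hat\tau(\mathbf x)-\tau(\mathbf x)|\le C\Big(s^{-\beta\kappa}+\sqrt{s\log n/n}\Big).
$$

*(b) If $s=\lfloor n^b\rfloor$ with $(1+2\beta\kappa)^{-1}<b<1$, and $k=n^{o(1)}$, then*
$$
\sup_{\mathbb P\in\mathcal P}\ \sup_{\mathbf x\in\mathcal X}\ \sup_{u\in\mathbb R}\ \Big|\mathbb P\Big(\frac{\hat\tau(\mathbf x)-\tau(\mathbf x)}{\hat\sigma(\mathbf x)}\le u\Big)-\mathbb P(\mathsf N(0,1)\le u)\Big|\to0.
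$$

The usual intervals $\hat\tau(\mathbf x)\pm z\hat\sigma(\mathbf x)$ are therefore asymptotically exact at every point, including the boundary. This covers purely greedy forests with a fixed minimum leaf size.

The next theorem shows that the lower bound on $\alpha$ cannot be dropped.

**Theorem 3 (Necessity of Balance).** *Let $p\ge3$, let the data follow $\mathbb P_\star$, and let the trees be purely greedy, with any $k\ge1$ and $\alpha\in[0,1/8]$. Put $r=\min\{\lfloor1/(2\alpha)\rfloor,s\}$, with $r=s$ if $\alpha=0$. There is $C=C(p,\xi)$ such that for $s\ge C$,*
$$
\mathbb E\hat\tau(\mathbf 0)-\tau(\mathbf 0)=\mathbb E\check\tau(\mathbf 0)-\tau(\mathbf 0)\ge\exp\Big\{-C\,\frac{(\log\log r)^2}{\log r}\,\log s\Big\}.
$$
*If $\alpha\to0$ and $s=\lfloor n^b\rfloor$ with $b\in(0,1)$, then $\hat\tau(\mathbf 0)-\tau(\mathbf 0)\ge n^{-o(1)}$ with probability tending to one. Moreover, for each fixed $z$, the coverage of $\hat\tau(\mathbf 0)\pm z\hat\sigma(\mathbf 0)$ tends to zero.*

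Applying Theorem 3 along subsequences, together with Theorem 2, gives an exact criterion.

**Corollary 1.** *Consider purely greedy forests with $p\ge3$, $s=\lfloor n^b\rfloor$, $b\in(0,1)$, $k=n^{o(1)}$ and $\limsup\alpha_n<1/2$. There exists $c>0$ with*
$$
\sup_{\mathbb P\in\mathcal P}\mathbb P\Big(\sup_{\mathbf x\in\mathcal X}|\hat\tau(\mathbf x)-\tau(\mathbf x)|>n^{-c}\Big)\to0
$$
*if and only if $\liminf\alpha_n>0$.*

Finally, balance alone does not rescue a single tree.

**Theorem 4 (Necessity of Averaging).** *For every $\alpha\in(0,1/2)$ and $\epsilon>0$ there is $p_0$ with the following property. Let $p\ge p_0$, let the data follow $\mathbb P_\star$, and grow a purely greedy tree with any $k\ge1$. For all large $s$, with probability at least $1-\epsilon$, every function $g$ that is constant on the leaves satisfies*
$$
\sup_{\mathbf x\in\mathcal X}|g(\mathbf x)-\tau(\mathbf x)|\ge c\min\{1,\ k/\log^2s\},
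$$
*where $c>0$ is an absolute constant.*

The function $g$ may depend on anything. The bound thus covers honest and non-honest leaf estimates, and every stopping or pruning rule applied to the tree. When $k\ge\log^2s$, all these estimators are uniformly inconsistent.

## 5 Discussion

### 5.1 Regularization and Bias

A minimum leaf size bounds the variance in a small cell, but it does not stop an end cut from creating that cell. A single cut can produce a thin slab that spans the other coordinates and is too small to be split again. In the proof of Theorem 3 such slabs occur with probability $s^{-o(1)}$. They all err in the same direction, so averaging does not remove their effect. Balance helps because it forces order $\log s$ decisions before a leaf is reached.

### 5.2 Trees and Forests

Theorems 1 and 4 are compatible. A given point is unlikely to lie in a long leaf, but a tree has many leaves, and some of them are long. In a forest, those leaves receive little weight at any one point.

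### 5.3 Implications for Inference

Of the two restrictions in Wager and Athey (2018), random splitting is unnecessary and balance is necessary. Our setting differs from theirs in that balance is imposed on the construction sample, tails are subexponential, and Condition 4 is assumed.

Several limitations remain. The exponent $\kappa$ is small and we have not optimized it. Theorem 2 concerns infinitely many trees and does not cover subsamples proportional to $n$. Its intervals are valid uniformly over points, but are not simultaneous bands. Theorem 3 exhibits failure at a boundary point, and leaves open inference without balance at typical interior points. The threshold $p_0$ in Theorem 4 is not sharp.

## 6 Conclusion

Greedy splitting is compatible with uniformly accurate estimation of treatment effects and with valid inference. It requires balanced splits and averaging over subsamples. It does not require that randomness be injected into the choice of coordinates, because noise in the outcomes already does that work.

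---

# Supplemental Appendix

## SA-1 Overview

### SA-1.1 Notation

For a box $B$, write $|B|$ for its volume and $h_l(B)$ for its side length in coordinate $l$. Let $S_\varphi(B)=\sum_i\varphi_i\mathbf 1\{\mathbf x_i\in B\}$, summed over the construction sample, and let $\Phi=\{1,d,dy,(1-d)y\}$. The constants $c,C>0$ may change from line to line. Inequalities are asserted for large $s$. We write $\|\cdot\|_{\psi_1}$ for the subexponential Orlicz norm.

By Conditions 1 and 4, the law of an observation can be written as a mixture. With probability $\Lambda^{-3}$ the unit is a *negative decoy*: it is treated, its covariates are uniform on $\mathcal X$, and its outcome is drawn independently from $\nu_-$. With the same probability it is a *positive decoy*, defined using $\nu_+$. We treat these latent types as part of the probability space.

### SA-1.2 Proof Strategy

Theorem 1 is proved by showing that many nodes on a path have bounded winning gain, and that at each of them a given coordinate wins with probability bounded below. The second claim uses an exact permutation invariance for a restricted version of the path. If the coordinate is rarely split, few restricted versions are needed, and a union bound applies.

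Theorem 2 follows by projection. Theorem 3 uses a change of measure under which one irrelevant coordinate always wins. Theorem 4 uses a Peierls contour argument from percolation theory.

## SA-2 Proofs

### SA-2.1 Technical Lemmas

Besides textbook inequalities, we use the following results.

- **(T1)** For a VC class with envelope $F$ and $m$ i.i.d. observations, the expected supremum of the centered sums is at most $C(m\mathbb EF^2)^{1/2}$ (van der Vaart and Wellner, 1996, Theorem 2.14.1).
- **(T2)** For independent centered $X_i$ in a Banach space, the $\psi_1$ norm of $\|\sum X_i\|$ is at most $C\mathbb E\|\sum X_i\|$ plus $C$ times the $\psi_1$ norm of $\max_i\|X_i\|$ (Ledoux and Talagrand, 1991, Theorem 6.21).
- **(T3)** Let $U$ be a U-statistic of order $m$ with kernel $h$, based on $n$ observations. Then $\operatorname{Var}U\le(m/n)\mathbb Eh^2$, and $U$ differs from its Hájek projection by at most $(m/n)^2\mathbb Eh^2$ in mean square. If $\|h\|_{\psi_1}\le C$, then $\mathbb P(|U-\mathbb EU|>u)\le2\exp\{-c(n/m)\min(u,u^2)\}$. These follow from Hoeffding (1948) and Hoeffding (1963, Section 5).

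**Lemma SA-1 (Local maximal inequality).** *Let $(\mathbf x_i,\varphi_i)$, $i\le m$, be i.i.d. with $\mathbb E[e^{|\varphi_i|/\Lambda}\mid\mathbf x_i]\le2$. Suppose $m\,\mathbb P(\mathbf x_i\in F)\le v$, where $v\ge1$. Then*
$$
Z=\sup_{\text{boxes }B}\Big|\sum_i\varphi_i\mathbf 1\{\mathbf x_i\in B\cap F\}-m\,\mathbb E\varphi_1\mathbf 1\{\mathbf x_1\in B\cap F\}\Big|
$$
*satisfies $\mathbb E\exp\{Z/(C\sqrt v)\}\le2$. The same holds if the sample size is Poisson with mean $m$.*

*Proof.* By (T1), $\mathbb EZ\le C\sqrt v$. The variable $X=\max_i|\varphi_i|\mathbf 1\{\mathbf x_i\in F\}$ satisfies $\mathbb Ee^{X/\Lambda}\le1+2v$, so $\|X\|_{\psi_1}\le C\log(1+2v)\le C\sqrt v$. Now apply (T2).

For the Poisson case, draw $m'$ observations and retain each with probability $m/m'$. The same bound holds uniformly in $m'$, and the retained sample converges in total variation to the Poisson sample. ∎

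**Lemma SA-2 (Uniform counts).** *There is an event $\Omega$ of probability at least $1-Cs^{-2}$ on which*
$$
|S_\varphi(B)-\mathbb ES_\varphi(B)|\le C\big(\sqrt{s|B|\log s}+\log s\big)
$$
*for every box $B$, whenever $\varphi\in\Phi$ or $\varphi$ is the indicator of a decoy type.*

*In particular, suppose $\Omega$ holds and $\max\{S_1(B),s|B|\}\ge C\log s$. Then the numbers of units, of each arm, and of each decoy type in $B$ lie between $cs|B|$ and $Cs|B|$, and $|S_\varphi(B)|\le CS_1(B)$.*

*Proof.* Apply Bernstein's inequality to the $O(s^{2p})$ boxes with corners in $s^{-1}\mathbb Z^p$. Any box lies between two such boxes whose difference has volume $O(1/s)$. Another application of Bernstein's inequality bounds $\sum|\varphi_i|$ by $C\log s$ on all these differences. ∎

**Lemma SA-3 (Gains).** *Each of the four gains has the following properties.*

*(a) If $w_0,w_1\le Cw$, $\bar d\in[c,1-c]$ and $|\bar y_0|,|\bar y_1|\le C$, then $G\le C'w\max_{\varphi\in\Phi}\Delta_\varphi^2$.*

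*(b) Fix the node, the set of controls in $A_L$, and the number of treated units in $A_L$. There are $\lambda\ge2/\sqrt N$ and $\lambda_0$, not depending on which treated units lie in $A_L$, such that*
$$
\sqrt G\ge\Big|\lambda\sum_{\mathbf x_i\in A_L}d_iy_i+\lambda_0\Big|.
$$

*Proof.* Part (a) follows from $T_1=\Delta_{dy}-\bar y_1\Delta_d$ and $T_0=\Delta_{(1-d)y}+\bar y_0\Delta_d$. For (b), take $\lambda=\sqrt w/\xi$, $w_1/\sqrt w$, $\sqrt{w_1}$ or $\sqrt w/\bar d$, respectively, and use $w_1\ge w\ge4/N$. ∎

### SA-2.2 Proof of Theorem 1

Fix $\mathbf x$ and a coordinate $j$. Let $A_0\supset A_1\supset\cdots$ be the path to $\mathbf x$, with sizes $N_t$. We may index the offered sets on this path by depth.

Let $\theta\in(0,1/2)$ be a constant chosen in Step 2. Put $\gamma=\theta^{p+1}$ and assume $k\le s^{\gamma/2}$. Call step $t$ *early* if $N_t>s^\gamma$, and let $t^*$ be the number of early steps. By balance,
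$$
t^*\le D:=\big\lceil\log s/\log(1/(1-\alpha))\big\rceil .
$$

The *median split* of $A_t$ in a coordinate places $\lfloor N_t/2\rfloor$ units on the left. On $\Omega$, every median split of an early node is admissible, so early nodes are split. Also on $\Omega$, an admissible split of an early node multiplies the relevant side length by a factor in $[c_1,1-c_1]$. The constant $c_1>0$ does not depend on $\theta$.

**Step 1: Noise along the path.** For $\mathbf a\in\{0,1,\dots\}^p$, put $|\mathbf a|=\sum_la_l$ and define
$$
U(\mathbf a)=\{\mathbf x'\in\mathcal X:|x_l'-x_l|\le2^{-a_l}\text{ for all }l\},
$$
$$
M(\mathbf a)=(s2^{-|\mathbf a|})^{-1/2}\sum_{\varphi\in\Phi}\sup_{B\subset U(\mathbf a)}|S_\varphi(B)-\mathbb ES_\varphi(B)|.
$$
A *chain* is a sequence $\mathbf a^0=\mathbf 0,\mathbf a^1,\dots,\mathbf a^{\bar u}$, with $\bar u=\lfloor\log_2s\rfloor$, in which each step increases one coordinate by one.

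Fix a chain. Define the disjoint shells $F_u=U(\mathbf a^u)\setminus U(\mathbf a^{u+1})$ for $u<\bar u$, and $F_{\bar u}=U(\mathbf a^{\bar u})$. Let
$$
\zeta_u=(s2^{-u})^{-1/2}\sum_{\varphi\in\Phi}\sup_B|S_\varphi(B\cap F_u)-\mathbb ES_\varphi(B\cap F_u)|.
$$
Then $M(\mathbf a^u)\le\sum_{v\ge u}2^{-(v-u)/2}\zeta_v$, so $\sum_uM(\mathbf a^u)\le4\sum_u\zeta_u$.

With a Poisson sample size of mean $s$, the $\zeta_u$ are independent, and Lemma SA-1 gives $\mathbb Ee^{\zeta_u/C}\le2$. Hence
$$
\mathbb P\Big(\sum_u\zeta_u>C'\log s\Big)\le2^{\bar u+1}s^{-C'/C}.
$$
Returning to the fixed sample size multiplies probabilities by at most $e\sqrt s$, and there are $p^{\bar u}$ chains. Taking $C'$ large, with probability at least $1-s^{-1}$ every chain satisfies $\sum_uM(\mathbf a^u)\le C\log s$.

Define $\mathbf a(A_t)$ by $a_l=\lfloor\log_2(1/h_l(A_t))\rfloor$, and let $M_t=M(\mathbf a(A_t))$. Then $A_t\subset U(\mathbf a(A_t))$ and $|A_t|\le2^{-|\mathbf a(A_t)|}\le2^p|A_t|$. On $\Omega$, the vectors $\mathbf a(A_t)$ for $t<t^*$ lie on one chain. Each is repeated at most $C$ times, since volumes contract geometrically. Therefore
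$$
\sum_{t<t^*}M_t\le C\log s.\tag{SA-1}
$$

Now take an admissible split of an early node $A=A_t$ along coordinate $l$, and let $q=|A_L|/|A|$. The functions $f(\mathbf x')\,\mathbb E[\varphi\mid\mathbf x']$ are $\beta$-Hölder, and $A_L$ and $A$ have the same cross-section. So
$$
|\mathbb ES_\varphi(A_L)-q\,\mathbb ES_\varphi(A)|\le Cs|A|\,h_l(A)^\beta,
$$
where expectations treat the boxes as fixed. We also have the identity
$$
\Delta_\varphi=\big[S_\varphi(A_L)-qS_\varphi(A)\big]-\frac{S_\varphi(A)}{N}\big[S_1(A_L)-qS_1(A)\big].\tag{SA-2}
$$
Lemmas SA-2 and SA-3(a) now give, on $\Omega$,
$$
\sqrt G\le C\big(M_t+\sqrt{N_t}\,h_l(A_t)^\beta\big).\tag{SA-3}
$$

**Step 2: Many steps have bounded gain.** Work on the events above. Divide the early steps into the windows
$$
\mathcal W_r=\{t:s^{\theta^{r+1}}<N_t\le s^{\theta^r}\},\qquad r=0,\dots,p.
$$
Since $N_{t+1}\ge\alpha N_t$, we have $|\mathcal W_r|\ge c_2\theta^r\log s$, with $c_2$ independent of $\theta$.

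Call an early step *coarse* if it splits a coordinate $l$ with $N_th_l(A_t)^{2\beta}>1$. If coordinate $l$ has a coarse step, let $\mathcal W_{r_l}$ be the window of its last one. At that step $h_l>s^{-\theta^{r_l}/(2\beta)}$. Thus coordinate $l$ has at most $1+C\theta^{r_l}\log s$ coarse steps in total.

There are $p+1$ windows, so some $r$ differs from every $r_l$. Only coordinates with $r_l>r$ can have coarse steps in $\mathcal W_r$. That window therefore contains at most $p(1+C\theta^{r+1}\log s)$ coarse steps. Fix $\theta$ so small that this is at most $(\pi/8)|\mathcal W_r|$.

By (SA-1), for a large constant $K_0$, at most $(\pi/8)|\mathcal W_r|$ steps have $M_t>K_0$. By Chernoff's bound, with probability at least $1-s^{-c}$, coordinate $j$ is offered at a fraction at least $\pi/2$ of every run of at least $c_2\theta^p\log s$ consecutive depths up to $D$.

Combining these facts with (SA-3), we obtain constants $K,c_3>0$ and an event $\Omega'\subset\Omega$ of probability at least $1-s^{-c}$ on which the following holds.

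> **(Q)** At least $c_3\log s$ early steps are *quiet*: coordinate $j$ is offered, and the chosen split has gain at most $K$.

**Step 3: Restricted paths.** A *template* is a deterministic sequence $\mathbf Q=(Q_0,\dots,Q_{D-1})$ of open intervals, possibly empty. Its *restricted path* to $\mathbf x$ is grown as before, with the same offered sets, except that at depth $t$ splits on coordinate $j$ with threshold in $\bigcup_{u\ge t}Q_u$ are forbidden. In this step, $A_t$ denotes the restricted path.

If step $t$ splits a coordinate other than $j$, let $\mathcal S_t$ be the set of decoys in $A_t\setminus A_{t+1}$ whose $j$th covariate lies in $Q_t$. Otherwise let $\mathcal S_t=\emptyset$. These sets are disjoint.

*Invariance.* Permuting the $j$th covariates within each $\mathcal S_t$ changes neither the restricted path nor the sets $\mathcal S_t$.

We prove this by induction on the depth $u$. Suppose $A_u$ and its units are unchanged. The sets $\mathcal S_t$ with $t<u$ have been removed by splits on other coordinates, and those with $t\ge u$ lie in $A_u$. So the set of $j$th covariate values in $A_u$ is unchanged. Each $Q_t$ with $t\ge u$ lies on one side of every permitted threshold on coordinate $j$. Hence every permitted split divides the units exactly as before. Its admissibility and its gain are unchanged, and the same split is chosen.

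Now condition on the offered sets, the latent types, and all the data except the assignment of the decoys' $j$th covariate values to the decoys. That assignment is uniform. By invariance, the permutations above partition the assignments into classes. Given the class, the assignments within the different $\mathcal S_t$ are independent and uniform.

Let $c_4>0$ be the constant fixed in Step 4. Call step $t$ *exposed* if all of the following hold:

1. $N_t>s^\gamma$, coordinate $j$ is offered, and the chosen split is on another coordinate and has gain at most $K$.
2. The median split of $A_t$ on coordinate $j$ is admissible.
3. $\mathcal S_t$ has at least $c_4N_t$ decoys of each sign, and at least $c_4N_t$ members on each side of that median.

Decoys are all treated, so these properties depend only on the class. Let $G_t$ be the gain of the median split on coordinate $j$. It depends only on the assignments in $\mathcal S_u$ for $u\ge t$.

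*Claim.* At an exposed step, given the class and the assignments in all $\mathcal S_u$ with $u\ne t$, the probability that $G_t>K$ is at least a constant $c_5>0$.

To see this, fix $\lceil c_4N_t\rceil$ disjoint pairs in $\mathcal S_t$, each consisting of one positive and one negative decoy. The members of $\mathcal S_t$ to the left of the median form a uniform subset of fixed size. Each pair is therefore separated by the median with probability at least $2c_4^2$. Consequently, with probability at least $c_4^2$, at least $c_4^3N_t$ pairs are separated.

Condition on which pairs are separated, and on the sides of all other units. The orientations of the separated pairs are then independent fair signs $\epsilon_i$. By Lemma SA-3(b),
$$
\sqrt{G_t}\ge\Big|\lambda_0'+\sum_ia_i\epsilon_i\Big|,\qquad a_i\ge a:=\frac1{\Lambda\sqrt{N_t}},
$$
with $\lambda_0'$ and the $a_i$ fixed. By symmetry, the right side exceeds $\sqrt K$ with probability at least $\mathbb P(\sum a_i\epsilon_i>\sqrt K)$.

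The events $\{a\sum\epsilon_i>\sqrt K\}$ and $\{\sum(a_i-a)\epsilon_i\ge0\}$ are increasing in the signs. By Harris's inequality, their intersection has probability at least
$$
\tfrac12\,\mathbb P\Big(\sum\epsilon_i>\Lambda\sqrt{KN_t}\Big).
$$
There are at least $c_4^3N_t$ signs, so the central limit theorem bounds this below by a positive constant. The claim follows.

Integrating over the assignments one at a time, starting from the shallowest exposed step, gives for every template and every $m$
$$
\mathbb P\big(\text{at least }m\text{ steps are exposed, and }G_t\le K\text{ at all of them}\big)\le(1-c_5)^m.\tag{SA-4}
$$

**Step 4: Few templates suffice.** Return to the true path and work on $\Omega'$. Let $J$ be the number of early splits on coordinate $j$.

For $t<t^*$, let $I_t$ be the side of $A_{t+1}$ in coordinate $j$. Let $\ell_t$ be the least integer with $2^{-\ell_t}\le c_1|I_t|/2$. Let $Q_t$ be the largest open interval inside $I_t$ with endpoints in $2^{-\ell_t}\mathbb Z$. For $t\ge t^*$, put $Q_t=\emptyset$.

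For $u\ge t$ we have $Q_u\subset I_t$, and a threshold on coordinate $j$ chosen at step $t$ is an endpoint of $I_t$. The true path thus never uses a forbidden split, and it equals the restricted path of this template.

Consider a quiet step that does not split coordinate $j$. The median leaves length at least $c_1|I_t|$ on each side, and $Q_t$ omits at most $c_1|I_t|/2$ at each end. So on each side of the median, the part of $A_t\setminus A_{t+1}$ with $j$th coordinate in $Q_t$ is a box of volume at least $c_1^2|A_t|/2$. By Lemma SA-2, each of these two boxes contains at least $c_4N_t$ decoys of each sign, for a constant $c_4>0$. The step is therefore exposed.

By (Q), at least $c_3\log s-J$ steps are exposed. At each of them $G_t\le K$, because the median split was available to the true tree and was not chosen.

It remains to count templates. Before time $t^*$, the interval $Q_t$ changes only at splits on coordinate $j$. At each such split, $\ell_t$ changes by at most $C$. Given $\ell_t$, there are at most $C$ possibilities for $Q_t$, because it lies within distance $C2^{-\ell_t}$ of the fixed number $x_j$.

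Hence, on $\Omega'\cap\{J\le\eta D\}$, the template belongs to a deterministic family of size at most
$$
D\sum_{i\le\eta D}\binom Di C^{i+1}\le\exp\{\psi(\eta)D+O(\log D)\},
$$
where $\psi(\eta)\to0$ as $\eta\downarrow0$. By (SA-4) and a union bound,
$$
\mathbb P(\Omega',\,J\le\eta D)\le\exp\{\psi(\eta)D+O(\log D)\}\,(1-c_5)^{c_3\log s-\eta D}.
$$
Since $D\asymp\log s$, this is at most $s^{-c}$ for a small constant $\eta$.

Thus $h_j(A_{t^*})\le(1-c_1)^{\eta D}\le s^{-c}$, except with probability $Cs^{-c}$. Take a union bound over $j$. Finally, $N_{t^*}\ge\alpha s^\gamma$. By Lemma SA-2, applied to both samples, the estimation sample has both arms in $A_{t^*}$ except with probability $Cs^{-2}$. In that case $A(\mathbf x)\subset A_{t^*}$. Taking $\kappa\le\gamma/2$ small enough completes the proof. ∎

### SA-2.3 Proof of Theorem 2

Write $\check\tau(\mathbf x)=\sum_iW_iy_i$, summed over the estimation sample. The weights depend only on the tree and on the covariates and treatments of that sample. They satisfy $|W_i|\le1$ and $\sum_i|W_i|\le2$.

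With $\varepsilon_i=y_i-\mu_{d_i}(\mathbf x_i)$, decompose
$$
\check\tau(\mathbf x)-\tau(\mathbf x)=\mathsf V+\mathsf B,\qquad\mathsf V=\sum_iW_i\varepsilon_i.
$$
Then $\mathbb E\mathsf V=0$, $\mathbb E\mathsf V^2\le C$, and $|\mathsf B|\le C\operatorname{diam}A(\mathbf x)^\beta$. Theorem 1 gives
$$
\mathbb E|\mathsf B|+\mathbb E\mathsf B^2\le Cs^{-\beta\kappa}.\tag{SA-5}
$$
The forest is a U-statistic of order $2s$, with kernel equal to the symmetrized tree averaged over the offered sets.

**Part (a).** Jensen's inequality gives $\|\check\tau(\mathbf x)\|_{\psi_1}\le C$. By (T3), (SA-5) and a union bound, the asserted inequality holds at all points of $n^{-3}\mathbb Z^p\cap\mathcal X$, except with probability $C/n$.

The forest is constant on each cell of the grid formed by the observed covariate values. Except with probability $C/n$, all gaps between these values and the endpoints $0,1$ exceed $n^{-3}$. Every $\mathbf x$ then shares its cell with a lattice point at distance at most $Cn^{-3}$. Hölder continuity of $\tau$ finishes the proof.

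**Part (b).** All bounds below are uniform in $\mathbb P$ and $\mathbf x$. For an estimation unit, let $\omega(\mathbf x_i,d_i)=\mathbb E[W_i\mid\mathbf x_i,d_i]$ and $g_i=\omega(\mathbf x_i,d_i)\varepsilon_i$.

Given a construction unit, $\mathsf V$ has mean zero. Given estimation unit $i$, it has mean $g_i$. The Hájek projection of the U-statistic with kernel $\mathsf V$ is therefore $(s/n)\sum_{i\le n}g_i$. Its variance is $\sigma_n^2=s^2\mathbb Eg_1^2/n$.

We first bound $\sigma_n^2$ from below. Let $N^*=C\max\{k,\log s\}$, with $C$ large. On the events of Lemma SA-2 for both samples, every node with at least $N^*$ units is split. The path then contains a node of size in $[\alpha N^*,N^*)$, and the estimation sample has both arms there. So $|A(\mathbf x)|\le v:=CN^*/s=s^{-1+o(1)}$.

On these events, every unit with nonzero weight lies in
$$
F=\Big\{\mathbf x'\in\mathcal X:\prod_l|x_l'-x_l|\le v\Big\},
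$$
which has probability at most $Cv\log^{p-1}(1/v)=s^{-1+o(1)}$. Treated weights are nonnegative and sum to one. Hence $s\,\mathbb E[d_1\omega\mathbf 1\{\mathbf x_1\in F\}]\ge1/2$, and Cauchy–Schwarz gives $\mathbb E[d_1\omega^2]\ge s^{-1-o(1)}$. Condition 4 bounds the conditional variance of treated outcomes from below. Thus
$$
\mathbb Eg_1^2\ge s^{-1-o(1)},\qquad\sigma_n^2\ge s^{1-o(1)}/n.
$$

Next, $\mathbb Eg_1^4\le C\,\mathbb E|\omega|\le C/s$, so
$$
\frac{\mathbb Eg_1^4}{n(\mathbb Eg_1^2)^2}\le\frac{s^{1+o(1)}}n\to0.\tag{SA-6}
$$
By Lyapunov's theorem, $(s/n)\sum_ig_i/\sigma_n$ is asymptotically standard normal.

Let $\mathcal H$ be a set of $m\in\{n,\lfloor n/2\rfloor\}$ observations, and let $\bar g_{\mathcal H}$ be the mean of $g_i$ over $\mathcal H$. By (T3) and (SA-5),
$$
\mathbb E\big(\hat\tau_{\mathcal H}(\mathbf x)-\tau(\mathbf x)-s\bar g_{\mathcal H}\big)^2\le C\Big(\frac{s^2}{n^2}+\frac{s^{1-\beta\kappa}}n+s^{-2\beta\kappa}\Big)=o(\sigma_n^2).\tag{SA-7}
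$$
The last equality uses $(1+2\beta\kappa)^{-1}<b<1$. Taking $m=n$ proves asymptotic normality with scale $\sigma_n$.

Now take $m=\lfloor n/2\rfloor$. The average over $\mathcal H$ of $s^2(\bar g_{\mathcal H}-\bar g)^2$ equals $s^2(1/m-1/n)$ times the sample variance of the $g_i$. By (SA-6) and Chebyshev's inequality, this is $\sigma_n^2(1+o_{\mathbb P}(1))$. By (SA-7) and the triangle inequality, its square root differs from $\hat\sigma(\mathbf x)$ by $o_{\mathbb P}(\sigma_n)$. Slutsky's theorem completes the proof. ∎

### SA-2.4 Proof of Theorem 3

Order the construction sample by the third covariate. The remaining variables form an i.i.d. sequence that is independent of the ordered values. Extend this sequence indefinitely. A node reached on the path to $\mathbf 0$ using only splits on coordinate 3 consists of the first $m$ units, for some $m$.

Let $k^*=\max\{k,\lceil\log^2s\rceil\}$ and $m_t=k^*r^t$. Let $\bar t\ge0$ be the least index with $m_{\bar t}\ge s$. Define blocks $\mathcal I_0=\{1,\dots,m_0\}$ and $\mathcal I_t=\{m_{t-1}+1,\dots,m_t\}$ for $1\le t\le\bar t$. Since $4\le r\le s$, there are at most $3\log s/\log r$ blocks.

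**Step 1: An event that is not too rare.** Put $M=C_1\log\log r$, $\Gamma=C_2M$ and $\delta_t=\Gamma/\sqrt{m_t}$, with $C_1$ and then $C_2$ large. For large $s$, we have $\delta_t\le1/8$.

Let $\mathbb Q_t$ be the law of block $t$ when treated outcomes have mean $\tau(\mathbf x)+\delta_t$. Under $\mathbb Q_t$, each single covariate is still independent of $(y,d)$. For $i\in\mathcal I_t$ and $\varphi\in\{1,d,dy\}$, let $\bar\varphi_i$ be the $\mathbb Q_t$-mean of $\varphi_i$. These means are $1$, $1/2$ and $1/4+\delta_t/2$, respectively.

Let $\mathcal E_t$ be the event that
$$
\Big|\sum_{i\in\mathcal I_t,\,i\le m}\big(\varphi_i\mathbf 1\{x_{il}\in V\}-h\bar\varphi_i\big)\Big|\le M\sqrt{mh\vee1}
$$
for all three $\varphi$, all $l\ne3$, all $m\in\mathcal I_t$ (only $m=m_0$ when $t=0$), and all $V=[0,h]$ or $V=(1-h,1]$ with $1/(8r)\le h\le1$.

The pairs $(m,h)$ fall into $O(\log^2r)$ dyadic classes. In each class, Lemma SA-1 and Doob's maximal inequality bound the $\mathbb Q_t$-probability of failure by $Ce^{-M/C}$. So $\mathbb Q_t(\mathcal E_t)\ge1/2$ when $C_1$ is large.

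The Kullback–Leibler divergence of $\mathbb Q_t$ from the true law of the block is at most $Cm_t\delta_t^2=C\Gamma^2$. The data processing inequality gives
$$
\mathbb Q_t(\mathcal E_t)\log\frac1{\mathbb P(\mathcal E_t)}\le C\Gamma^2+\log2.
$$
The blocks are independent, so $\mathcal E=\bigcap_t\mathcal E_t$ satisfies
$$
\mathbb P(\mathcal E)\ge\exp\Big\{-C\frac{(\log\log r)^2}{\log r}\log s\Big\}.\tag{SA-8}
$$

**Step 2: On $\mathcal E$, coordinate 3 always wins.** Constants in this step do not depend on $C_2$. The $m_t$ grow geometrically, and only block 0 can have $m_th<1$. Summing over blocks therefore gives, for $k^*\le m\le s$ and $h\ge1/(8r)$,
$$
\Big|\sum_{i\le m}\big(\varphi_i\mathbf 1\{x_{il}\in V\}-h\bar\varphi_i\big)\Big|\le CM\sqrt{mh\vee1}.\tag{SA-9}
$$
Consider the node consisting of the first $m\ge2k^*$ units. By (SA-9), it has $\bar d\in[1/4,3/4]$.

*Every admissible split on $l\ne3$ has $G\le CM^2$.* Let $V$ be the shorter of the two intervals created by the split. Let $h$ be its length, and put $h'=\max\{h,1/(8r)\}$. Let $C_3$ be a large constant.

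Suppose $mh'\le C_3M^2$. By (SA-9), one child has at most $CM^2$ units. With outcomes in $[0,1]$ and $\bar d\in[1/4,3/4]$, each of the four gains is at most $C\min\{N_L,N_R\}$. So $G\le CM^2$.

Suppose instead that $mh'>C_3M^2$. If $h<h'$, then $r<s$, and hence $\alpha\ge1/(4r)$. By (SA-9), the child in $V$ would have fewer than $2mh'=m/(4r)\le\alpha m$ units, which is inadmissible. So $h=h'$. Then (SA-9) and (SA-2) give $w_a\le Cw\le C/(mh)$ and $|\Delta_\varphi|\le CM\sqrt{mh}$. Lemma SA-3(a) yields $G\le CM^2$.

*Some admissible split on coordinate 3 has larger gain.* Let $t$ be the largest index with $m_t\le m/2$, and split after unit $m_t$. We have $m_t\ge k$ and $m_t>m/(2r)\ge\alpha m$. Both children contain both arms by (SA-9). So the split is admissible.

Since $\delta_{t+1}\le\delta_t/2$, (SA-9) with $h=1$ shows that the means of $dy$ in the two children differ by at least $(\Gamma/4-CM)/\sqrt{m_t}$. The means of $d$ differ by at most $CM/\sqrt{m_t}$.

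Control outcomes vanish, so all four gains satisfy $\sqrt G\ge\sqrt w\,(|\Delta_{dy}|-|\Delta_d|)$. Here $w\Delta_\varphi$ is the difference of the children's means of $\varphi$, and $1/w\ge m_t/2$. It follows that
$$
\sqrt G\ge(\Gamma/4-CM)/\sqrt2.
$$
For large $C_2$, this split beats every split on the other coordinates.

Thus, on $\mathcal E$, the path to $\mathbf 0$ uses only coordinate 3 until it reaches a slab $A^*=\{x_3\le\varsigma\}$ with fewer than $2k^*$ units.

**Step 3: The bias.** Suppose the estimation sample has both arms, which fails with probability $2^{1-s}$. Given the tree and that sample's covariates and treatments, the mean of $\check\tau(\mathbf 0)-\tau(\mathbf 0)$ is the average of $\tau(\mathbf x_i)-1/4$ over the treated units in $A(\mathbf 0)$. This average is always nonnegative.

On $\mathcal E$, condition on the construction sample, and on the treatments and third covariates of the estimation sample. If $k^*=k$, then $A^*$ is a leaf. In this case, and also when $A^*$ lacks an estimation arm, $A(\mathbf 0)$ is a slab determined by the conditioning. The average then has mean $1/4$.

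Otherwise, $k^*=\lceil\log^2s\rceil$ and $A(\mathbf 0)\subset A^*$. With probability at least $1/2$, independently of $\mathcal E$, at most $4k^*$ estimation units lie below the $2k^*$th construction value of coordinate 3. Since $\mathbb P(\tau(\mathbf x_i)-1/4\le u)\le C\sqrt u$, with further probability at least $1/2$ they all satisfy $\tau(\mathbf x_i)-1/4\ge c/\log^4s$.

In all cases,
$$
\mathbb E\check\tau(\mathbf 0)-\tau(\mathbf 0)\ge c\,\mathbb P(\mathcal E)/\log^4s-2^{1-s}.
$$
For $4\le r\le s$, we have $(\log\log r)^2\log s/\log r\ge c\log\log s$. Increasing $C$ in (SA-8) therefore absorbs the logarithmic factor and the last term. The forest has the same mean as the tree.

If $\alpha\to0$, then $r\to\infty$ and the bias is at least $s^{-o(1)}$. By (T3), both $\operatorname{Var}\hat\tau(\mathbf 0)$ and $\mathbb E\hat\sigma^2(\mathbf 0)$ are $O(s/n)=O(n^{b-1})$. The remaining assertions follow from Chebyshev's and Markov's inequalities. ∎

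### SA-2.5 Proof of Theorem 4

In this proof constants do not depend on $p$, although the meaning of "large $s$" may.

Give each unit the *label* $(d_i,y_i)\in\{00,10,11\}$. The labels have probabilities $1/2,1/4,1/4$. Coordinates $3,\dots,p$ are independent of each other and of the labels. Each of coordinates 1 and 2, taken alone, is independent of all of these.

Let $N^*=\max\{4k,\lceil\log^2s\rceil\}$, and call a node *large* if it has at least $N^*$ units. Grow an auxiliary tree that uses only coordinates $3,\dots,p$ and splits only large nodes.

Fix a small $\epsilon_0=\epsilon_0(\alpha)$. Call a node *regular* if both of the following hold:

- Its label proportions are within $\epsilon_0$ of their probabilities.
- For each $l\ge3$ and each label, the fraction of units with that label to the left of the midpoint of side $l$ is within $\epsilon_0$ of $1/2$.

On $\Omega$, all large nodes of the auxiliary tree are regular. Their midpoint splits are admissible, so they are all split.

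Consider a large regular node that is either the root or has a regular parent. Say it is *blocked of type 0* if all its admissible splits on coordinates $3,\dots,p$ have gain at most $K$. Say it is *blocked of type $l\in\{1,2\}$* if some admissible split on coordinate $l$ has gain greater than $K$. At a large node that is not blocked, the true rule and the auxiliary rule choose the same split. Fix a small $q>0$.

**Step 1: Types 1 and 2.** Given the labels and coordinates $3,\dots,p$, the values of coordinate $l\in\{1,2\}$ are i.i.d. uniform. Apply the Dvoretzky–Kiefer–Wolfowitz inequality to each label in a node. With probability at least $1-6e^{-2u^2}$, all splits on coordinate $l$ have $|\Delta_\varphi|\le Cu\sqrt N$, and admissible children have at least $cN$ units of each arm. Lemma SA-3(a) then gives $G\le Cu^2$.

We can thus choose $K=K(\alpha,q,\xi)$ so that type $l$ has conditional probability at most $q$. For each fixed $l$, these events are conditionally independent across disjoint nodes.

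**Step 2: Type 0.** The *table* of a node for coordinate $l\ge3$ is the unordered set of pairs $(x_{il},\text{label}_i)$ of its units. A node's tables determine its auxiliary split. Reveal the tables in breadth-first order, two siblings at a time.

Take a revealed node whose children have not been revealed. Permuting the values of one coordinate among its units of one label changes no revealed table. Given the past, therefore, the assignments of values to its units are uniform, and independent across coordinates and labels.

Suppose this node is regular, has $N$ units, and is split on coordinate $l_0$. Condition also on the assignment for $l_0$. Consider a large child whose label proportions are within $\epsilon_0$ of their probabilities. For small $\epsilon_0$, it receives a fraction in $[\alpha/2,1-\alpha/2]$ of each label.

For $l\ge3$ with $l\ne l_0$, let $H_{00},H_{10},H_{11}$ count the child's units to the left of the midpoint of side $l$. These counts are hypergeometric, with variances between $cN$ and $N$. They are independent of each other and across $l$. By Chebyshev's inequality, the child's midpoint split is admissible with probability $1-o(1)$.

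Because control outcomes vanish, $G_{\mathtt{IPW}}\ge w\Delta_{dy}^2$, and the other three gains are at least $wT_1^2$. Given $H_{00}$ and $H_{10}$, both $\Delta_{dy}$ and $T_1$ are affine in $H_{11}$ with slope at least $1/4$. Hence $G\le K$ confines $H_{11}$ to an interval of length at most $C\sqrt{KN}$.

A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov, 1982). By the Berry–Esseen theorem, the midpoint split is therefore admissible and has $G>K$ with probability at least some $c_6=c_6(\alpha,K)>0$.

Given the past, the child is thus blocked of type 0 with probability at most $(1-c_6)^{p-3}$. The same bound holds at the root, where the counts are binomial. Choose $p_0$ so that this bound is at most $q$ for $p\ge p_0$.

**Step 3: An unblocked path.** Fix $m$ positions in the infinite binary tree, none an ancestor of another. If all are blocked, then at least $m/3$ share a type. Among those, at least $m/6$ have distinct parents. By Steps 1 and 2, all $m$ positions are blocked with probability at most $3\cdot2^mq^{m/6}$.

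Suppose $\Omega$ holds and every path of the auxiliary tree from the root to a node that is not large meets a blocked node. Then the first blocked nodes on these paths are the leaves of a finite full binary tree. There are at most $4^m$ such trees with $m$ leaves. This event therefore has probability at most
$$
\sum_{m\ge1}3\cdot8^mq^{m/6},
$$
which is less than $\epsilon/2$ for small $q$.

So, with probability at least $1-\epsilon$, the true tree has a node with fewer than $N^*$ units that spans $[0,1]$ in both coordinates 1 and 2. At most $N^*/k$ leaves partition this node. One of them has $h_1h_2\ge k/N^*$.

On that leaf, $x_1+x_2$ ranges over an interval of length at least $\sqrt{k/N^*}$, so $\tau$ oscillates by at least $ck/N^*$. Any constant misses $\tau$ by at least half this oscillation in the supremum norm. Since $k/N^*\ge c\min\{1,k/\log^2s\}$, the theorem follows. ∎
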